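\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tind}{\tau_{\mathrm{ind}}}

\title{\bf\Large A short proof of stability and exact results\\ for the expansion of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a tree whose crosscut number equals the size of its smaller color class, and let $T^3$ be its $3$-uniform expansion. Liu--Song--Yuan proved a stability theorem for $T^3$-free $3$-graphs, and deduced an exact Tur\'an result when $T$ has a critical edge. Their argument builds on the asymptotic theorem of Kostochka--Mubayi--Verstra\"ete and on lemmas extracted from its proof.

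We give a short proof of both results that uses only greedy embedding and double counting. It also gives the asymptotic theorem for these trees with error term $O(n^{3/2})$, and a linear dependence between the two parameters of the stability theorem.
\end{abstract}

\section{Introduction}\label{SEC:Intro}

An \textbf{$r$-graph} is a family of $r$-element sets, called edges, on a finite vertex set. We write $|\cH|$ and $v(\cH)$ for the numbers of edges and vertices of $\cH$, and $\cH-L$ for the family of edges that avoid a vertex set $L$. An $r$-graph with no copy of $F$ is \textbf{$F$-free}, and the \textbf{Tur\'an number} $\ex(n,F)$ is the largest size of such an $r$-graph on $n$ vertices.

To form the \textbf{expansion} $F^r$ of a graph $F$, enlarge each edge by $r-2$ new vertices that belong to no other edge. Mubayi~\cite{M06} studied expansions of cliques, and the survey~\cite{MV16} describes the subject that has grown from there. This note is about the case where $r=3$ and $F$ is a tree. All our trees have at least one edge.

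Three parameters of a tree $T$ enter the results. The \textbf{covering number} $\tau(T)$ is the least size of a vertex set that meets every edge. The \textbf{independent covering number} $\tind(T)$ is the least size of a set that meets every edge exactly once. As $T$ is connected, this is the size of its smaller color class. The \textbf{crosscut number}, which goes back to Frankl--F\"uredi~\cite{FF87}, is defined for any graph $F$ by
\[
\sigma(F):=\min\{|I|+|F-I| \colon I\subseteq V(F)\text{ is independent}\}.
\]
An edge $e$ of $T$ is \textbf{critical} if $\sigma(T\setminus e)<\sigma(T)$.

\subsection{Tur\'an problems for the expansion of trees}

For $r\ge4$, the delta-system method gives the asymptotics of $\ex(n,T^r)$ (F\"uredi~\cite{F14}), as well as stability and exact results (F\"uredi--Jiang~\cite{FJ15}). See Hou--Wang~\cite{HW26} for recent exact results when $r\ge5$. For $r=3$, Kostochka--Mubayi--Verstra\"ete developed a different approach, first for paths and cycles~\cite{KMV15} and then for trees~\cite{KMV17}. They showed that every tree $T$ satisfies
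\begin{equation}\label{equ:KMV}
\ex(n,T^3)=\left(\frac{\sigma(T)-1}{2}+o(1)\right)n^2 .
\end{equation}

Let $\cS(n,t)$ be the $3$-graph of all triples in $[n]$ that meet $[t]$. Liu--Song--Yuan sharpened~\eqref{equ:KMV} for the following class of trees.

\begin{theorem}[{\cite[Theorem~1.2]{LSY}}]\label{THM:Exact}
Let $T$ be a tree with $\sigma(T)=\tind(T)=t+1$ that has a critical edge. Then $\ex(n,T^3)\le|\cS(n,t)|$ for all large $n$. Equality holds if also $\tau(T)=\sigma(T)$.
\end{theorem}

They derived it from a stability theorem, which is the central result of their paper. Call an $n$-vertex $3$-graph $\cH$ \textbf{$\delta$-close} to $\cS(n,t)$ if some set $L$ of $t$ vertices satisfies $|\cH-L|\le\delta n^2$, and each vertex of $L$ lies in at least $(1/2-\delta)n^2$ edges.

\begin{theorem}[Stability, {\cite[Theorem~1.3]{LSY}}]\label{THM:Stability}
Let $T$ be a tree with $\sigma(T)=\tind(T)=t+1$, and let $\delta>0$. There are $\varepsilon>0$ and $n_0$ such that every $T^3$-free $3$-graph with $n\ge n_0$ vertices and at least $(t/2-\varepsilon)n^2$ edges is $\delta$-close to $\cS(n,t)$.
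\end{theorem}

The proof in~\cite{LSY} starts from~\eqref{equ:KMV} and two lemmas taken from its proof. These rest on random sampling, the K\H{o}v\'ari--S\'os--Tur\'an theorem and a canonical Ramsey theorem. It then runs a cleaning algorithm twice, shrinks a vertex cover iteratively, and applies a structural result on crosscuts of trees.

We prove Theorems~\ref{THM:Exact} and~\ref{THM:Stability} without any of these tools, and without assuming any other published result. Both follow from the next statement.

\begin{theorem}\label{THM:Main}
Let $T$ be a tree, and put $t:=\tind(T)-1$, $k:=v(T^3)$ and $C:=14k^3$. Let $\cH$ be a $T^3$-free $3$-graph on $n\ge1$ vertices.
\begin{enumerate}[label=(\alph*)]
\item We have $|\cH|\le tn^2/2+2Cn^{3/2}$.
\item Suppose that $t\ge1$ and $|\cH|\ge(t/2-\varepsilon)n^2$, where $\varepsilon\ge0$. If $\gamma:=\varepsilon+2Cn^{-1/2}$ is at most $1/(8t)$, then $\cH$ is $4\gamma$-close to $\cS(n,t)$.
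\end{enumerate}
\end{theorem}

Here is the idea. Call a pair of vertices heavy if it lies in at least $k$ edges, and light otherwise. After discarding $O(n^{3/2})$ edges, every edge contains a light pair, and a greedy embedding shows that almost every light pair lies in at most $t$ edges. This gives~(a). An edge with two light pairs is counted twice in this argument, so a nearly extremal $3$-graph has few such edges. Each remaining edge consists of a light pair and a vertex that is heavy with both of its ends. Averaging over these edges produces the set $L$.

\medskip
\noindent\textbf{Remark.} Several ingredients come from earlier work.
\begin{itemize}
\item Sorting pairs by codegree and expanding the heavy ones greedily is standard; see~\cite{FJ15,KMV15,KMV17}. A gain from edges with two pairs of small codegree also drives the cleaning step in~\cite[Theorem~6.2]{KMV15}.
\item Lemma~\ref{LEMMA:Embed} is closest to Claim~4 of~\cite{KMV17}. The count that allots one private vertex to each vertex of the larger color class, leaving $t$ edges to be expanded, appears there inside a canonically colored complete bipartite graph. Our point is that the count can be run greedily in $\cH$ itself, and that one double count then gives stability.
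\item Proposition~\ref{PROP:Leaf} is due to Liu--Song--Yuan, who prove it by Hall's theorem. Section~\ref{SUBSEC:Exact} follows their passage from stability to the exact result, an instance of the method of Simonovits~\cite{S68}.
\end{itemize}

Section~\ref{SEC:Prelim} contains the embedding lemmas. Theorems~\ref{THM:Main} and~\ref{THM:Stability} are proved in Section~\ref{SUBSEC:Stability}, and Theorem~\ref{THM:Exact} in Section~\ref{SUBSEC:Exact}.

\section{Preliminaries}\label{SEC:Prelim}

Throughout, $T$ is a tree with color classes $I$ and $J$, where $t+1=|I|\le|J|$. We keep $k=v(T^3)\ge3$ and $C=14k^3$, and $\cH$ is a $T^3$-free $3$-graph on a set $V$ of $n$ vertices.

\subsection{Trees}

Deleting vertices of degree at most $d$ one at a time gives the following fact.

\begin{fact}\label{FACT:Degree}
Let $d\ge0$. A graph with $N$ vertices and more than $dN$ edges has a nonempty subgraph of minimum degree greater than $d$.
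\end{fact}

The next proposition is needed only for Theorem~\ref{THM:Exact}.

\begin{proposition}\label{PROP:Leaf}
If $\sigma(T)=t+1$ and $T$ has a critical edge, then $I$ contains a leaf.
\end{proposition}

\begin{proof}
Suppose that $I$ has no leaf, and let $e$ be any edge. Root $T$ at the end of $e$ in $J$. Joining each vertex of $I$ to one of its children gives a matching of size $t+1$ in $T\setminus e$. The crosscut number of a graph is at least the size of any matching in it, so $\sigma(T\setminus e)\ge t+1$. Thus no edge is critical.
\end{proof}

\subsection{Heavy and light pairs}

For a pair $xy$, let $N_{\cH}(xy):=\{w\colon xyw\in\cH\}$. The pair is \textbf{heavy} if $|N_{\cH}(xy)|\ge k$, and \textbf{light} otherwise. Let $G$ be the graph of heavy pairs on $V$.

A copy of $T^3$ has only $k$ vertices. So while we build one, a heavy pair can always be extended to an edge of $\cH$ by an unused vertex. In particular, $T\not\subseteq G$. Define
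\[
Z:=\{v\in V\colon d_G(v)>\sqrt n\}
\quad\text{and}\quad
W:=\{v\in V\setminus Z\colon |N_G(v)\cap Z|\ge t+1\}.
\]

\begin{lemma}\label{LEMMA:Heavy}
We have $|G|\le kn$, $|Z|\le 2k\sqrt n$ and $|W|\le 2k^2\sqrt n$.
\end{lemma}

\begin{proof}
The tree $T$ embeds greedily in any graph of minimum degree greater than $k$. So $|G|\le kn$ by Fact~\ref{FACT:Degree}, and the bound on $|Z|$ follows by summing degrees.

Now consider the edges of $G$ between $Z$ and $W$. While some remaining vertex of $Z$ has fewer than $k$ remaining neighbors in $W$, delete it together with these neighbors. This removes at most $k|Z|$ vertices of $W$. If a vertex of $W$ survives, then so do all its neighbors in $Z$. We are then left with a nonempty bipartite graph whose degrees are at least $k\ge|J|$ on the side of $Z$, and at least $t+1=|I|$ on the side of $W$. We can embed $T$ in it greedily with $I$ in $Z$, a contradiction. Hence $|W|\le k|Z|$.
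\end{proof}

\subsection{Expansion of trees}

The following lemma is the main step. Let $Q$ be the set of ordered pairs $(x,y)$ of distinct vertices of $V\setminus Z$ such that
\[
|N_{\cH}(xy)|\ge t+1
\quad\text{and}\quad
xw\text{ is light for some }w\in N_{\cH}(xy)\setminus Z.
\]

\begin{lemma}\label{LEMMA:Embed}
We have $|Q|\le 4k^2n^{3/2}$.
\end{lemma}

\begin{proof}
Suppose not, and view $Q$ as a bipartite graph between a first and a second copy of $V$. By Fact~\ref{FACT:Degree}, it has a nonempty subgraph $Q'$ of minimum degree greater than $2k^2\sqrt n$. We will embed $T$ in $Q'$, with $I$ in the first copy and $J$ in the second, and expand its edges as we go.

Root $T$ at a vertex of $I$. Order $V(T)$ so that every vertex comes after its parent, and every vertex of $J$ is followed immediately by all its children. Place the root at any vertex of $Q'$ in the first copy. Each later vertex receives an \emph{image} and then a \emph{partner}, which is the third vertex of the edge joining it to its parent. All images lie outside $Z$, and we will choose the partners of vertices of $J$ outside $Z$ as well.

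Let $a$ be the next vertex, let $b$ be its parent, and let $p$ be the image of $b$. Let $X\subseteq V$ be the set of images and partners chosen so far, so that $|X|<k$. As the image of $a$, take a neighbor $v$ of $p$ in $Q'$ such that
\begin{enumerate}[label=(\roman*)]
\item $v\notin X$;
\item $uv$ is light for every $u\in X\setminus Z$;
\item $puv\notin\cH$ for every $u\in X\setminus\{p\}$ with $pu$ light.
\end{enumerate}
Each $u\in X$ excludes at most $1+\sqrt n+k\le 2k\sqrt n$ candidates, so such a vertex $v$ exists. Condition~(iii) says that
\begin{equation}\label{equ:used}
N_{\cH}(pv)\cap X\subseteq N_G(p).
\end{equation}
It remains to find a partner for $a$ in $N_{\cH}(pv)\setminus X$.

\medskip
\textbf{Case 1:} $a\in J$. Here $(p,v)\in Q$, so there is $w\in N_{\cH}(pv)\setminus Z$ with $pw$ light. By~\eqref{equ:used} we have $w\notin X$, and we take $w$ as the partner.

\medskip
\textbf{Case 2:} $a\in I$. Here $(v,p)\in Q$, so $|N_{\cH}(pv)|\ge t+1$. By~\eqref{equ:used}, it suffices to show that $|N_G(p)\cap X|\le t$.

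By~(ii), any two images form a light pair. Only children of $b$ have been placed since $b$. So the partners of the vertices of $J\setminus\{b\}$ placed so far were chosen before $p$. They lie outside $Z$, so by~(ii) they too form light pairs with $p$. Thus $N_G(p)\cap X$ can contain only the partner of $b$ and partners of vertices of $I$. At most $t-1$ vertices of $I$ have partners, because the root and $a$ have none. This gives $|N_G(p)\cap X|\le t$.

\medskip
The procedure therefore ends with a copy of $T^3$ in $\cH$, a contradiction.
\end{proof}

\section{Proofs of the Tur\'an results}\label{SEC:Proofs}

\subsection{Proofs of Theorems~\ref{THM:Main} and~\ref{THM:Stability}}\label{SUBSEC:Stability}

\begin{proof}[Proof of Theorem~\ref{THM:Main}]
Let $U:=V\setminus(Z\cup W)$. For $x\in U$ put $S(x):=N_G(x)\cap Z$, and note that $|S(x)|\le t$. Define
\begin{align*}
\cA&:=\{xyz\in\cH\colon x,y\in U,\ xy\text{ is light},\ z\in S(x)\cap S(y)\},\\
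\cB&:=\{e\in\cH\colon e\subseteq U,\ e\text{ contains at least two light pairs}\}.
\end{align*}
Each member of $\cA$ contains exactly one light pair.

\begin{claim}\label{CLAIM:Rest}
At most $Cn^{3/2}$ edges of $\cH$ lie outside $\cA\cup\cB$.
\end{claim}

\begin{proof}
Discard the following edges, which we count using Lemma~\ref{LEMMA:Heavy}.
\begin{itemize}
\item Edges with a light pair that meets $Z\cup W$. There are at most $kn|Z\cup W|\le4k^3n^{3/2}$.
\item Edges with two heavy pairs that meet in a vertex outside $Z$. There are at most $\sum_{v\notin Z}d_G(v)^2\le 2|G|\sqrt n\le 2kn^{3/2}$.
\item Edges inside $Z$. There are at most $|Z|^3\le8k^3n^{3/2}$.
\end{itemize}
The total is at most $Cn^{3/2}$. An edge with no light pair is of the second or third kind. A remaining edge with exactly one light pair has this pair in $U$ and its third vertex in $Z$, so it belongs to $\cA$. A remaining edge with at least two light pairs lies in $U$, so it belongs to $\cB$.
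\end{proof}

\begin{claim}\label{CLAIM:Count}
We have $|\cA|+2|\cB|\le tn^2/2+Cn^{3/2}$.
\end{claim}

\begin{proof}
Suppose that a light pair $xy$ lies in more than $t$ members of $\cA\cup\cB$. Then $x,y\in U$, and at most $|S(x)|\le t$ of these members are in $\cA$. So one of them, say $xyw$, is in $\cB$. Then $w\notin Z$ and one of $xw$, $yw$ is light. Hence $(x,y)$ or $(y,x)$ belongs to $Q$.

There are thus at most $|Q|$ such pairs, and each lies in fewer than $k$ edges. Counting incidences between light pairs and members of $\cA\cup\cB$ gives
\[
|\cA|+2|\cB|\le t\binom n2+k|Q|,
\]
and the claim follows from Lemma~\ref{LEMMA:Embed}.
\end{proof}

The two claims give~(a). Now assume the hypotheses of~(b). Claim~\ref{CLAIM:Rest} gives $|\cA|+|\cB|\ge(t/2-\varepsilon)n^2-Cn^{3/2}$. Comparing this with Claim~\ref{CLAIM:Count}, we obtain
\begin{equation}\label{equ:AB}
|\cB|\le\gamma n^2
\quad\text{and}\quad
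|\cA|\ge(t/2-2\gamma)n^2 .
\end{equation}

Choose a $t$-set $L\subseteq V$ that maximizes $s:=|\{x\in U\colon S(x)=L\}|$. A light pair $xy\subseteq U$ lies in at most $|S(x)\cap S(y)|$ members of $\cA$. This number is at most $t-1$ unless $S(x)$ and $S(y)$ are the same $t$-set, which happens for at most $sn/2$ pairs. Therefore
\[
|\cA|\le\frac{(t-1)n^2}{2}+\frac{sn}{2},
\]
and~\eqref{equ:AB} gives $s\ge(1-4\gamma)n$.

If a member of $\cA$ avoids $L$, then both ends of its light pair are among the at most $4\gamma n$ vertices $x\in U$ with $S(x)\ne L$. So there are at most $t(4\gamma n)^2/2\le\gamma n^2$ such members. By Claim~\ref{CLAIM:Rest} and~\eqref{equ:AB},
\[
|\cH-L|\le\gamma n^2+|\cB|+Cn^{3/2}\le3\gamma n^2 .
\]
It follows that at least $(t/2-4\gamma)n^2$ edges meet $L$. No vertex lies in more than $n^2/2$ edges, so each of the $t$ vertices of $L$ lies in at least $(1/2-4\gamma)n^2$ edges. This proves~(b).
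\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:Stability}]
If $t=0$, apply Theorem~\ref{THM:Main}(a) and take $L=\emptyset$. If $t\ge1$, let $\varepsilon:=\min\{\delta/8,\,1/(16t)\}$, and choose $n_0$ so that $2Cn_0^{-1/2}\le\varepsilon$. Then $\gamma\le2\varepsilon$, and Theorem~\ref{THM:Main}(b) applies with $4\gamma\le\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:Exact}}\label{SUBSEC:Exact}

\begin{proof}[Proof of Theorem~\ref{THM:Exact}]
A set that meets every edge of $T^3$ yields a vertex cover of $T$ that is no larger: replace each new vertex by an end of its edge. So $\cS(n,t)$ is $T^3$-free when $\tau(T)=t+1$. It remains to prove the upper bound. We assume that $n$ is large and $|\cH|\ge|\cS(n,t)|$, and show that $\cH\cong\cS(n,t)$.

By Proposition~\ref{PROP:Leaf}, there is a leaf $v_0\in I$. Let $u_0$ be its neighbor. Put $\delta:=1/(30C)$. Since $|\cS(n,t)|=(t/2-o(1))n^2$, Theorem~\ref{THM:Stability} provides a $t$-set $L$ with $|\cH-L|\le\delta n^2$.

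Let $\cM$ be the family of triples that meet $L$ and are not in $\cH$. The assumption on $|\cH|$ means that $|\cM|\le|\cH-L|$. Let $Y$ be the set of vertices outside $L$ that form a light pair with some vertex of $L$. Each vertex of $Y$ lies in at least $n-k-1\ge 2n/3$ members of $\cM$, and each member of $\cM$ contains at most two vertices of $Y$. Hence
\begin{equation}\label{equ:Y}
\frac{n|Y|}{3}\le|\cM|\le|\cH-L|\le\delta n^2 .
\end{equation}
In particular, $|Y|\le3\delta n$.

\begin{claim}\label{CLAIM:Inside}
Every edge of $\cH-L$ is contained in $Y$.
\end{claim}

\begin{proof}
Suppose that $xyw\in\cH-L$ with $x\notin Y$. Map $u_0$ to $x$ and $v_0$ to $y$, map $I\setminus\{v_0\}$ onto $L$, and map $J\setminus\{u_0\}$ injectively into $V\setminus(L\cup Y\cup\{x,y,w\})$. Expand $u_0v_0$ by $w$. Every other edge of $T$ is mapped to a heavy pair, so it can be expanded greedily. This gives a copy of $T^3$, a contradiction.
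\end{proof}

Suppose that $Y\neq\emptyset$. By Claim~\ref{CLAIM:Inside}, we may apply Theorem~\ref{THM:Main}(a) to $\cH-L$ as a $3$-graph on $Y$. This gives
\[
|\cH-L|\le 3C|Y|^2\le 9C\delta n|Y|<\frac{n|Y|}{3},
\]
which contradicts~\eqref{equ:Y}. So $Y=\emptyset$. Then $\cH-L$ is empty by Claim~\ref{CLAIM:Inside}, and $\cM$ is empty by~\eqref{equ:Y}. Thus $\cH$ consists of exactly the triples that meet $L$.
\end{proof}

\section{Concluding remarks}

$\bullet$ Let $\partial\cH$ be the set of pairs that lie in an edge of $\cH$. Only these pairs contribute to the count in Claim~\ref{CLAIM:Count}, so the same proof gives
\[
|\cH|\le(\tind(T)-1)\,|\partial\cH|+2Cn^{3/2}.
\]
For trees with $\sigma(T)=\tind(T)$, this is a quantitative form of the shadow inequality on which the generalized Tur\'an results for trees in~\cite{LSY} are based. We have not revisited those results, or the anti-Ramsey and cycle results of that paper.

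\medskip
\noindent$\bullet$ Lemmas~\ref{LEMMA:Heavy} and~\ref{LEMMA:Embed} both use a color class of size $t+1$. When $\sigma(T)<\tind(T)$, Theorem~\ref{THM:Main} remains true but is weaker than~\eqref{equ:KMV} for large $n$. It therefore does not address the question, raised in~\cite{LSY}, of stability for such trees.

\end{document}
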